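\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Te}{T^{\rm eff}}
\begin{document}
\title{Local Einstein temperature in a vibrated bed of powder:\\ An exact study}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiyono and Taguchi measured a local temperature in a simulated vibrated bed by a heuristic Einstein relation. They found it nearly uniform and inferred thermal equilibrium. We treat the problem rigorously for the full $N$-grain spring--dashpot dynamics with arbitrarily weak ambient noise, at any density. As the measuring cell shrinks, the ratio of long-time diffusion constant to mobility converges to an explicit functional of the one-grain velocity distribution. No correction for the flow pattern and no extrapolation to zero force is needed. For isotropic log-concave distributions in $d$ dimensions, the limit differs from the granular temperature by at most the fraction $1/(d+1)$. For generic finite cells we prove that the fluctuation--dissipation relation cannot hold at a temperature above the ambient one. For almost all parameters, the Einstein temperature is not exactly uniform on any region, and different kinds of grains do not share it.
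\end{abstract}

\section{Introduction}

A shaken powder convects and segregates, and it is natural to ask whether such a state has a temperature. The granular temperature, defined by the velocity variance, differs between the components of a mixture \cite{FM}. Makse and Kurchan \cite{MK} used instead the ratio of diffusion constant to mobility, and D'Anna {\it et al} \cite{DA} measured a related ratio in a vibrated bed.

Kiyono and Taguchi \cite{KT} made this measurement local. They divided a two dimensional bed into cells and pushed the grains of a cell perpendicularly to the convective flow. After extrapolating to zero force and correcting for the flow in neighboring cells, they obtained an almost constant temperature, even in a segregated bed. They concluded that the bed is in thermal equilibrium, while noting that their procedure had no derivation.

Other work is of two kinds. The first concerns homogeneous granular fluids. In the dilute case the Einstein temperature is close to the granular temperature of the tracer \cite{BLP,Garzo}, as recent experiments on bouncing grains also indicate \cite{Dev}. In the dense case simulations show deviations, which are attributed to correlations \cite{PBV}.

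The second kind gives exact relations for stochastic dynamics. These include the relation in the frame of the mean flow \cite{SS}, the relation for stalled currents \cite{APE}, and the recent fluctuation--response identities for overdamped \cite{Chun} and underdamped \cite{Vu} motion. For a bed they involve the full many-body state or its response kernel. Current fluctuations in small windows have been studied for overdamped diffusions \cite{DG}. To our knowledge, none of this work evaluates the local Einstein temperature of an inhomogeneous interacting bed or decides whether it is uniform.

In this paper we address both questions without any closure approximation. In \S\ref{s2} we define the model and the temperature, and in \S\ref{s3} we collect estimates on the steady state. The exact formula is derived in \S\ref{s4}. Thermal equilibrium is examined in \S\ref{s5}, and uniformity in \S\ref{s6}. The limitations are discussed in \S\ref{s7}, and \S\ref{s8} concludes.

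\section{Einstein's relation and local temperature in a system with flow}
\label{s2}

Consider $N$ grains in $\R^d$, $d\ge2$, with state $Z=(X,V)$ and dynamics
\begin{equation}\label{sde}
dX_i=V_i\,dt,\qquad m_i\,dV_i=F_i(t,Z)\,dt+\sigma\,dW_i .
\end{equation}
The $W_i$ are independent Brownian motions and $\sigma>0$. We assume
\begin{equation}\label{class}
F_i=-k_ix_i-(\Gamma v)_i+b_i,\qquad |b|,\|\Gamma\|\le K,\qquad w\cdot\Gamma w\ge\gamma|w|^2\ \text{ for all }w,
\end{equation}
with $k_i,\gamma>0$. The vector $b(t,z)$ and the matrix $\Gamma(t,z)$ are measurable and $\tau$-periodic in $t$. By Girsanov's theorem, (\ref{sde}) has a solution that is unique in law \cite{KS}.

This class contains the spring--dashpot model in a closed vibrating box, with arbitrary radii and masses. The wall springs give $-k_ix_i$ plus a bounded term. Gravity, the driving and the contact springs are bounded, since an overlap cannot exceed a diameter. The dashpots add a non-negative matrix to $\Gamma$. We have added only the air drag $\gamma$ and its noise. Both may be arbitrarily weak, and so may the {\it ambient temperature}
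$$T_a=\sigma^2/2\gamma .$$

Let $S$ be a set of grains of common mass $m$, for example one tracer or one species. The cell of center $x$ and size $\ell$ is the window $\varphi_\ell(y)=\exp(-|y-x|^2/2\ell^2)$. For a function $h$ of the velocity, put
$$a_h(t)=\sum_{i\in S}\varphi_\ell(X_i(t))\,h(V_i(t)).$$
Expectations refer to the periodic steady state, and a bar denotes the average of $t$ over a period. Define
$$D(h,g)=\int_0^\infty\overline{{\rm Cov}\,(a_h(t+s),a_g(t))}\,ds .$$
Next apply the force $f\varphi_\ell(X_i)\,e$ to every $i\in S$, where $|e|=1$. In the new steady state put
$$J^f(h)=\overline{\E^f a_h(t)},\qquad \mu(h,e)=\partial_fJ^f(h)\big|_{f=0}.$$

Write $v_e=v\cdot e$. The time integral of $a_{v_e}$ is the displacement along $e$ accumulated inside the cell. Its long-time diffusion constant is $D(v_e,v_e)$ and its mobility is $\mu(v_e,e)$. The local Einstein temperature is therefore
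$$T(x,\ell,e)=D(v_e,v_e)/\mu(v_e,e).$$
For $d=2$ and $e$ perpendicular to the mean flow, this is the quantity that the cell-to-cell counts of \cite{KT} are designed to estimate.

\section{The steady state of the bed}
\label{s3}

The constants below depend on the dynamics only through $N,d,m_i,k_i,\gamma,\sigma,\tau$ and $K$. By {\it free motion} we mean (\ref{sde}) with $F=0$.

\begin{lemma}\label{mix}
There is a unique periodic steady state. In it, $\E\exp(c|Z|^2)$ is bounded for some $c>0$, and $\E\exp(\beta m_i|V_i|^2/2)$ is bounded for each $\beta<1/T_a$. If $|a(z)|\le1+|z|^2$, then
$$\big|\E[a(Z(t+s))\mid Z(t)=z]-\E a(Z(t+s))\big|\le C(1+|z|^2)\exp(-cs).$$
\end{lemma}

\begin{proof}
Let $L$ be the generator and $H=\sum_i(m_i|v_i|^2/2+k_i|x_i|^2/2+\alpha m_ix_i\cdot v_i)$. Then $L\exp(\beta H)$ equals $\beta\exp(\beta H)$ times
$$-v\cdot\Gamma v+\tfrac12\beta\sigma^2|v+\alpha x|^2+\alpha\sum_i(m_i|v_i|^2-k_i|x_i|^2)-\alpha x\cdot\Gamma v+O(1+|z|).$$
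For $0<\beta<1/T_a$ and all small $\alpha>0$ this gives
\begin{equation}\label{lyap}
L\exp(\beta H)\le(C-c|z|^2)\exp(\beta H),\qquad LH\le C-cH .
\end{equation}

We apply Harris' theorem \cite{HMS} to the one-period kernel $P$. It requires $P{\cal V}\le\rho{\cal V}+C$ with $\rho<1$, and that $\sup_A|P(z,A)-P(z',A)|$ be bounded away from $1$ on each sublevel set of ${\cal V}$. It yields a unique invariant law and geometric convergence in the norm weighted by $1+{\cal V}$. The first condition holds for ${\cal V}=H$ and for ${\cal V}=\exp(\beta H)$, by (\ref{lyap}).

For the second, let $z,z'$ lie in a ball. The free kernels $Q(z,\cdot)$ are nondegenerate Gaussians with a common minorant. Hence either $A$ or its complement, say $A$, has free probability at least $c$ from both points. The relative entropy of free motion with respect to (\ref{sde}) is the free mean of $\int|F|^2dt/2\sigma^2$, which is bounded. The entropy inequality gives $Q(z,A)\log(1/P(z,A))\le C$. So $P(z,A)$ and $P(z',A)$ are both bounded below, as required. The moment bounds follow from (\ref{lyap}), since $\alpha$ is arbitrarily small.
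\end{proof}

\begin{lemma}\label{cmp}
Let $\Q$ be the law of a bed that is in the steady state until $t_0$ and moves freely afterwards. For each $\epsilon\in(0,1)$ there are $s_0\in(0,1)$ and $C$ such that $\Pb(A)\le C\,\Q(A)^{1-\epsilon}$ for every event $A$ determined by time $t_0+s_0$.
\end{lemma}

\begin{proof}
Let $G$ be the Girsanov density and $q=1/\epsilon$. By the Cauchy--Schwarz inequality,
$$(\E_\Q G^q)^2\le\E_\Q\exp\Big(\frac{2q^2-q}{\sigma^2}\int_{t_0}^{t_0+s_0}|F|^2dt\Big).$$
The integral is at most $Cs_0(1+|Z(t_0)|^2+\sup|W-W(t_0)|^2)$. By Lemma \ref{mix} the right side is bounded when $s_0$ is small. Now use H\"older's inequality.
\end{proof}

\begin{lemma}\label{dens}
The density of $(X_i,V_i)(t)$ is H\"older continuous with exponent $1/4$ and is at most $C\exp(-c|z|^2)$, uniformly in $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{cmp}, a set $A\subset\R^{2d}$ has probability at most $C_\epsilon|A|^{1-\epsilon}$. By H\"older's inequality, a bound of the same form holds for $\E[|F_i|;(X_i,V_i)\in A]$. Thus the measure $\E[F_i/m_i;(X_i,V_i)(t)\in dz]$ has a density $\nu_t$ that is bounded in every $L^q$, $1\le q<\infty$.

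Let $\kappa_s(z,z')$ be the free one-grain kernel. By It\^o's formula the density $p_t$ satisfies
$$p_t(z')=\int\kappa_1(z,z')p_{t-1}(z)\,dz+\int_0^1\!ds\int\nabla_v\kappa_s(z,z')\cdot\nu_{t-s}(z)\,dz .$$
The kernel is Gaussian, with widths $s^{3/2}$ in $x'-x-sv$ and $s^{1/2}$ in $v'-v$. So the norm of $\nabla_v\kappa_s(\cdot,z')$ in the dual of $L^q$ is at most $Cs^{-1/2-2d/q}$. Its increment under a shift of $z'$ by $r$ carries the extra factor $\min(1,rs^{-3/2})\le r^{1/4}s^{-3/8}$. Both bounds are integrable when $q>16d$, which proves boundedness and H\"older continuity.

Finally, $p_t\ge p_t(z)/2$ on a ball of radius $c\,p_t(z)^4$ about $z$. The Gaussian moment in Lemma \ref{mix} then gives the decay.
\end{proof}

We also need the standard path-space formula for the response; see \cite{BMW,Vu}. For a time interval $I$ put $M_j(I)=\sigma^{-1}\int_I\varphi_\ell(X_j)\,e\cdot dW_j$. Then
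\begin{equation}\label{resp}
\partial_fJ^f(h)=\sum_{n\ge0}\sum_{j\in S}\overline{\E^f\big[a_h(t)\,M_j([t-n-1,t-n])\big]} .
\end{equation}
For a bed started at a finite time, this is the derivative of the Girsanov density. Each $M_j$ has conditional mean zero, so Lemma \ref{mix} bounds the $n$th term by $C\exp(-cn)$ times the sup norms of the two windows in it. Each term also converges as the starting time recedes. Both facts are uniform for bounded $f$, which proves (\ref{resp}).

\section{Exact evaluation of the effective temperature}
\label{s4}

Let $p(x,v)$ be the one-grain density, summed over $S$ and averaged over a period. Put $n(x)=\int p\,dv$. By Girsanov's theorem $n>0$ almost everywhere. Where $n>0$, let $\langle\cdot\rangle_x$ denote the velocity average with weight $p(x,\cdot)/n(x)$.

\begin{theorem}\label{main}
Let $g$ be Lipschitz. Let $h$ have bounded first and second derivatives, with $h(0)=0$. Fix any $f_0>0$. As $\ell\to0$, uniformly in $x$, $e$ and $0<|f|\le f_0$,
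\begin{align}
D(h,g)&=(\sqrt\pi\ell)^{d+1}\Big[\int\frac{h\,g}{|v|}\,p(x,v)\,dv+O(\ell^{1/20})\Big],\label{Dlim}\\
\frac{J^f(h)-J^0(h)}{f}&=(\sqrt\pi\ell)^{d+1}\Big[\frac1m\int e\cdot\nabla_v\Big(\frac{h}{|v|}\Big)\,p(x,v)\,dv+O(\ell^{1/20})\Big].\label{mulim}
\end{align}
Hence, wherever $n(x)>0$, $T(x,\ell,e)$ converges to
\begin{equation}\label{Teff}
\Te(x,e)=m\,\frac{\langle v_e^2/|v|\rangle_x}{\langle(|v|^2-v_e^2)/|v|^3\rangle_x}.
\end{equation}
The limit is the same if the mobility is measured at a finite force.
\end{theorem}

The long-time limit is taken before $\ell\to0$. So the proof must control all returns to the cell and all effects transmitted through other grains.

\begin{proof}
Put $\Lambda=\log^2(1/\ell)$ and $\delta=\ell^{7/9}$. Write $A\lesssim A'$ if $A\le C_\epsilon\ell^{-\epsilon}A'$ for every $\epsilon>0$. Call a quantity {\it negligible} if it is smaller than every power of $\ell$. All variables below have second moments bounded by a fixed power of $1/\ell$, so we discard events of negligible probability.

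By Lemma \ref{mix} and (\ref{resp}), time lags above $\Lambda$ contribute negligibly. The same bounds let us cut the windows off, smoothly and radially, between the radii $\Lambda\ell/2$ and $\Lambda\ell$. Let $B$ be the ball of radius $2\Lambda\ell$ about $x$.

We use two pathwise bounds. On a given interval of length $s\in[\ell,2\Lambda]$, Gaussian tails and Gronwall's inequality on unit intervals give
\begin{equation}\label{osc}
|Z|\lesssim1,\qquad|V(t')-V(t'')|\lesssim s^{1/2}.
\end{equation}
A continuous martingale increment $M$ with quadratic variation $[M]\le1/\ell$ satisfies
\begin{equation}\label{mart}
|M|\lesssim(\ell^4+[M])^{1/2}.
\end{equation}
This follows by summing $\Pb(|M|>\Lambda\sqrt y,\,[M]\le y)\le2\exp(-\Lambda^2/2)$ over dyadic $y$.

\medskip\noindent{\it Step 1: double visits.}
Lemma \ref{dens} gives $\Pb(X_i(t)\in B)\lesssim\ell^d$. We claim that for $0<s\le2\Lambda$,
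\begin{equation}\label{ret}
\Pb(X_i(t)\in B,\ X_j(t-s)\in B)\lesssim
\begin{cases}\ell^d\min(1,\ell/s)^d,&i=j,\\ \ell^{2d},&i\ne j.\end{cases}
\end{equation}
By Lemma \ref{cmp} it suffices to bound the probability under $\Q$. There are three cases.

If $s>s_0/2$, start free motion at $t-s_0/2$. Given the past, $X_i(t)$ has a bounded density, so the probability is at most $C|B|^2$.

If $s\le s_0/2$ and $i\ne j$, start it at $t-s_0$. The two positions are conditionally independent with bounded densities, which again gives $C|B|^2$.

If $s\le s_0/2$ and $i=j$, start it at $t-s$. Given the noise and $X_i(t-s)$, the velocity $V_i(t-s)$ must lie in a set of volume $|B|s^{-d}$. Lemma \ref{dens} gives $C|B|^2s^{-d}$. This proves (\ref{ret}).

Since $d\ge2$, the first line of (\ref{ret}) has integral $\lesssim\ell^{d+1}$ over $s>0$, and $\lesssim\ell^{d+1+2/9}$ over $s>\delta$.

\medskip\noindent{\it Step 2: diffusion.}
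The product of the means and the terms $i\ne j$ contribute $\lesssim\ell^{2d}$ to $D$. The lags $s>\delta$ contribute $\lesssim\ell^{d+1+2/9}$. For $i=j$ and $s\le\delta$, replace $(X_i,V_i)(t+s)$ by $(X_i+sV_i,V_i)(t)$. By (\ref{osc}) the integrand changes by $\lesssim\delta^{3/2}/\ell=\ell^{1/6}$, and only when $X_i(t),X_i(t+s)\in B$. Up to an error $\lesssim\ell^{d+1+1/6}$, we are left with
\begin{equation}\label{ball}
\int_0^\delta\!ds\iint p(y,v)\,\varphi_\ell(y)\,\varphi_\ell(y+sv)\,h(v)g(v)\,dy\,dv .
\end{equation}
Only $y\in B$ and $|v|\lesssim\min(1,\ell/s)$ matter. Replacing $p(y,v)$ by $p(x,v)$ costs $\lesssim\ell^{d+1+1/4}$ by Lemma \ref{dens}. Extending $s$ to infinity costs $\lesssim\ell^{d+1+2/9}$. Equation (\ref{Dlim}) now follows from the Gaussian integral
\begin{equation}\label{ker}
\int_0^\infty\!ds\int\varphi_\ell(y)\varphi_\ell(y+sv)\,dy=\frac{(\sqrt\pi\ell)^{d+1}}{|v|},
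\end{equation}
whose constant is changed negligibly by the cutoff.

\medskip\noindent{\it Step 3: response to earlier visits.}
Consider (\ref{resp}) at $f=0$, and write $a=\varphi_\ell(X_i(t))h(V_i(t))$. Take first $j=i$ and $I=[t-2s,t-s]$, where $s=2^n\delta\le\Lambda$. Let $\Theta$ be the time that the grain spends in $B$ during $I$.

The product $aM_i(I)$ vanishes unless the grain meets the support of $\varphi_\ell$ both during $I$ and at time $t$. In that case (\ref{osc}) shows that its speed on $[t-2s,t]$ is $\lesssim w:=\ell/s+s^{1/2}$. Therefore $|a|\lesssim w$, because $h(0)=0$, and $\Theta\gtrsim\ell/w$. By (\ref{mart}), $|M_i(I)|\lesssim\Theta^{1/2}\lesssim(w/\ell)^{1/2}\Theta$. Now (\ref{ret}) gives
$$\E|aM_i(I)|\lesssim w^{3/2}\ell^{-1/2}\,s\,\ell^d(\ell/s)^2
\lesssim\ell^{d+1}\big(\ell^2s^{-5/2}+\ell^{1/2}s^{-1/4}\big)\lesssim\ell^{d+1+1/18}.$$
There are only logarithmically many such intervals. For $j\ne i$, the same argument with $w=1$ applies to the whole range of lags. It gives $\lesssim\ell^{2d-1/2}\le\ell^{d+3/2}$.

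\medskip\noindent{\it Step 4: response during one passage.}
It remains to find $\E[aM]$ with $M=M_i([t-\delta,t])$. We drop the index $i$. Let $(X^\circ,V^\circ)$ be the free motion that starts from $(X,V)(t-\delta)$ and has the same noise. Define $a^\circ$ and $M^\circ$ from it.

We have $|V-V^\circ|\lesssim\delta$ and $|X-X^\circ|\lesssim\delta^2$. Hence $|\varphi_\ell(X)-\varphi_\ell(X^\circ)|\lesssim\ell^{5/9}1_B(X)$. Let $\Theta$ now be the time spent in $B$ during $[t-\delta,t]$. Applying (\ref{mart}) to $M$ and to $M-M^\circ$ gives
$$|aM-a^\circ M^\circ|\lesssim\ell^{5/9}\,1_B(X(t))\,(\ell+\Theta)^{1/2}\le\ell^{1/18}\,1_B(X(t))\,(\ell+\Theta).$$
By (\ref{ret}), the mean of the right side is $\lesssim\ell^{d+1+1/18}$.

Free motion is linear in the noise, so Gaussian integration by parts gives
\begin{multline*}
\E[a^\circ M^\circ]=\frac1m\int_0^\delta ds\;\E\Big[\varphi_\ell(X^\circ(t-s))\\
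\times e\cdot\Big\{s\,\nabla\varphi_\ell(X^\circ(t))\,h(V^\circ(t))+\varphi_\ell(X^\circ(t))\,\nabla h(V^\circ(t))\Big\}\Big].
\end{multline*}
Put $(y,v)=(X,V)(t-s)$, and replace $X^\circ(t-s)$, $X^\circ(t)$, $V^\circ(t)$ by $y$, $y+sv$, $v$. Both integrands vanish unless $X(t-s),X(t)\in B$, and then $s|v|\lesssim\ell$. Positions move by $\lesssim\delta^{3/2}$ and velocities by $\lesssim\delta^{1/2}$, so the integrand changes by $\lesssim\ell^{1/6}$. After averaging over $t$ we obtain, with error $\lesssim\ell^{d+1+1/6}$,
$$\frac1m\int_0^\delta\!ds\iint p(y,v)\,\varphi_\ell(y)\,e\cdot\nabla_v\big[\varphi_\ell(y+sv)h(v)\big]\,dy\,dv .$$
The integrand is $\lesssim1$, so we may treat it as we treated (\ref{ball}). By (\ref{ker}), $\mu(h,e)$ equals the main term of (\ref{mulim}) up to an error $\lesssim\ell^{d+1+1/18}$.

\medskip\noindent{\it Step 5: finite force.}
The forced bed satisfies (\ref{class}) with constants independent of $\ell$. So Steps 3 and 4 also give $\partial_fJ^f$, with its density $p^f$ in place of $p$.

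Start the forced and unforced dynamics from the unforced steady state and run them for a time $\Lambda$. The relative entropy of the unforced law with respect to the forced one is
$$\frac{f^2}{2\sigma^2}\sum_{i\in S}\E\int\varphi_\ell(X_i)^2dt\lesssim\ell^d .$$
Pinsker's inequality and Lemma \ref{mix} give $\|p^f-p\|_1\lesssim\ell^{d/2}$. By H\"older continuity,
$$\|p^f-p\|_\infty\le C\|p^f-p\|_1^{1/(1+8d)}\lesssim\ell^{1/17}.$$
Both densities have Gaussian tails, and $|\nabla(h/|v|)|\le C/|v|$ is locally integrable. Thus we may replace $p^f$ by $p$. Integrating over the force gives (\ref{mulim}).
\end{proof}

Contacts and correlations therefore enter only through $p$. This allows a direct comparison with the granular temperature.

\begin{corollary}\label{cor}
Let $n(x)>0$.

(a) Suppose that at $x$ the component $v_e$ is a centered Maxwellian of temperature $\theta$, independent of the other components. Then $\Te(x,e)=\theta$, whatever the speed and curvature of the flow.

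(b) If $p(x,\cdot)$ is isotropic, then $\Te=m\langle|v|\rangle_x/[(d-1)\langle|v|^{-1}\rangle_x]$. If it is also log-concave and $T_g=m\langle|v|^2\rangle_x/d$, then
$$\Big|\frac{\Te}{T_g}-1\Big|\le\frac1{d+1}.$$
Neither side of this bound can be improved for such distributions.

(c) Let $d=2$, and let $x$ be the center of a convection roll, that is, an isolated zero of $\int vp\,dv$ with nonzero winding number. In every neighborhood of $x$, the value of $\Te$ perpendicular to the flow varies by at least $\max_e\Te(x,e)-\min_e\Te(x,e)$. If $p(x,\cdot)$ is Gaussian, this is at least the difference of the two principal granular temperatures.
\end{corollary}

\begin{proof}
(a) Integrate by parts in (\ref{mulim}), using $e\cdot\nabla_vp=-mv_ep/\theta$.

(b) The formula follows by averaging over angles. Write $p=q(|v|)$ and $I_k=\int_0^\infty r^kq\,dr$. Then
$$\frac{\Te}{T_g}=\frac d{d-1}\,\frac{I_{d-1}I_d}{I_{d-2}I_{d+1}}.$$
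For log-concave $q$, the sequence $I_k/k!$ is log-concave \cite{KPB}. This gives the lower bound $d/(d+1)$, with equality for $q=\exp(-r)$. Since $q$ is non-increasing, $(k+1)I_k=\int r^{k+1}d(-q)$ is log-convex. This gives the upper bound $(d+2)/(d+1)$, with equality for $q=1_{[0,1]}$.

(c) The flow takes every direction on each small circle about $x$, and $\Te$ is continuous by Lemma \ref{dens}. In the Gaussian case, apply (a) to the principal axes.
\end{proof}

The isotropic expression in (b) coincides with the classical ratio $D/\mu$ for electrons in a gas with constant free path \cite{Hux}. Here the size of the cell takes the place of the free path.

\section{Is the convecting bed in thermal equilibrium?}
\label{s5}

A thermodynamic temperature should not depend on the observable used to measure it \cite{CKP}. We call a cell {\it thermal at $T$} if there are a unit vector $e$ and a number $u$ such that
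\begin{equation}\label{fdt}
D(h,v_e-u)=T\mu(h,e)\qquad\text{for all }h\in C_c^\infty(\R^d\setminus\{0\}).
\end{equation}
The freedom in $e$ and $u$ allows for convection. In a Gibbs state every cell is thermal at $T_a$, by Kubo's formula. To pass from small cells to cells of any size, we use analyticity.

\begin{lemma}\label{ana}
$D$, $\mu$ and $J^0$ are real-analytic in $(x,\ell)$. Suppose that $F$ depends affinely on parameters $\lambda$ in an open set, and that (\ref{class}) holds for each $\lambda$. Then they are jointly real-analytic in $(\lambda,x,\ell)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a small complex deviation of $(\lambda,x,\ell,f)$ from a real point with $f=0$. The window is bounded and holomorphic in $\zeta$. So the force changes by a holomorphic term $G_\zeta$ with $|G_\zeta|\le C|\zeta|(1+|z|)$. Define transition operators $P^\zeta$ by the Girsanov weight of $G_\zeta$. The modulus of this weight is the weight of ${\rm Re}\,G_\zeta$ times $\exp(\int|{\rm Im}\,G_\zeta|^2dt/2\sigma^2)$.

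For small $\zeta$, (\ref{lyap}) persists for the force $F+{\rm Re}\,G_\zeta$, and its term $-c|z|^2$ absorbs the last factor. Over bounded times, $P^\zeta$ is therefore uniformly bounded on the space ${\cal B}_\beta$ with norm $\sup|a|\exp(-\beta H)$. By Cauchy's formula and Fubini's theorem it is holomorphic in operator norm.

By Harris' theorem, the one-period operator at $\zeta=0$ is a rank-one projection plus a complementary part $R$ of spectral radius below $1$. Such a splitting persists holomorphically \cite{Kato}. For real $\zeta$ the projection gives the steady state, and the sum over whole periods in $D$ is given by $(1-R)^{-1}$. Multiplication by $a_g$ maps ${\cal B}_\beta$ holomorphically into ${\cal B}_{\beta'}$ for $\beta<\beta'<1/T_a$. Hence $D$, $J^f$ and $\partial_fJ^f$ are analytic.
\end{proof}

Call a set of cell sizes {\it sparse} if it is finite in every interval $(0,\ell_0]$.

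\begin{theorem}\label{nogo}
Consider any bed satisfying (\ref{class}).

(a) For almost every $x$ the following is true. The limit of (\ref{fdt}) as $\ell\to0$, after division by $\ell^{d+1}$, holds if and only if $v_e-u$ is a centered Maxwellian of temperature $T$, independent of the other components. In that case $T\le T_a$.

(b) Fix $T>T_a$. For all $\ell$ outside a sparse set, the centers of the cells that are thermal at $T$ form a null set.

(c) Suppose that at one point the granular temperature $m\,{\rm Var}_x(v_e)$ exceeds $T_a$ for every $e$. Then for all $\ell$ outside a sparse set, the centers of the cells that are thermal at any temperature form a null set.
\end{theorem}

\begin{proof}
By Lemma \ref{mix}, almost every $x$ satisfies $n(x)>0$ and
\begin{equation}\label{tail}
\langle\exp(\beta m|v|^2/2)\rangle_x<\infty\qquad\text{for all }\beta<1/T_a.
\end{equation}
Fix such an $x$.

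(a) By Theorem \ref{main}, the limiting relation says that $T\,e\cdot\nabla_vp=-m(v_e-u)p$ as distributions on $v\ne0$. Since $p(x,\cdot)$ is continuous, integrable and nonzero, this is equivalent to $T>0$ and
$$p=q(v-v_ee)\exp[-m(v_e-u)^2/2T]$$
for some function $q$. Then (\ref{tail}) forces $T\le T_a$.

(b) Let $e_1,\dots,e_d$ be the coordinate vectors. Consider the $d+1$ functionals $D(\cdot,v_k)-T\mu(\cdot,e_k)$ and $D(\cdot,1)$. By (a), their rescaled limits at $x$ are linearly independent. Choose $d+1$ test functions on which the limits have nonzero determinant. Let $\Delta(y,\ell)$ be the corresponding determinant for the cell $(y,\ell)$.

By Theorem \ref{main}, $\Delta(x,\ell)\ne0$ for all small $\ell$. By Lemma \ref{ana}, the zeros of $\Delta(x,\cdot)$ are sparse. For every other $\ell$, $\Delta(\cdot,\ell)$ is a nonzero analytic function, so its zero set is null. It vanishes at the center of every cell that is thermal at $T$.

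(c) The hypothesis holds on an open set, so we may assume that it holds at $x$. We repeat the argument of (b) with the $2d+1$ functionals $\mu(\cdot,e_k)$, $D(\cdot,v_k)$ and $D(\cdot,1)$. It suffices to show that their limits are independent.

A dependence would give $e\cdot\nabla_vp=-(w\cdot v+c)p$ with $(e,w,c)\ne0$. Here $e\ne0$, since otherwise $p(x,\cdot)=0$, and we normalize $|e|=1$. On lines parallel to $e$, $p$ is then Gaussian with variance $1/w_e>0$. By (\ref{tail}), $m/w_e\le T_a$. On each such line, $w\cdot v$ has mean $-c$ and variance $w_e$. The granular temperature along $w$ is therefore $mw_e/|w|^2\le m/w_e\le T_a$, a contradiction.
\end{proof}

The Gibbs state shows that the threshold $T_a$ is sharp. No strength of vibration raises it.

\section{Is the temperature uniform under convection and segregation?}
\label{s6}

The single ratio $T(x,\ell,e)$ might be uniform even though (\ref{fdt}) fails. We examine this in the setting of \cite{KT}. There are $N$ disks of equal mass and diameter, of one or several kinds, in a rectangular box that vibrates vertically. We work in the frame of the box, where the acceleration of gravity is $g_0+A\sin(2\pi t/\tau)$.

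Each pair of kinds has a spring constant and normal and tangential dashpot constants. Each kind has three more such constants for the walls. Let $\lambda$ collect all these constants together with $\gamma$, $g_0$ and $A$. The geometry, $N$, $m$, $\sigma$ and $\tau$ are fixed and arbitrary.

The force is linear in $\lambda$. Condition (\ref{class}) holds on the open convex set where $\gamma$ and the wall springs are positive and all dashpot constants exceed $-c_N\gamma$, for a small $c_N>0$. This set contains all physical values. Let $e(x)$ be either a fixed direction, or the direction perpendicular to the mean flow of all grains in the cell, wherever that flow is nonzero.

\begin{theorem}\label{generic}
For all $(\lambda,\ell)$ outside a closed null set, the following hold.

(a) Let $S$ be one kind or the whole bed. Then $T(x,\ell,e(x))$ is not constant on any set of positive area.

(b) The temperatures of two different kinds agree only on a set of zero area.
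\end{theorem}

The proof needs one parameter value at which the temperature can be controlled.

\begin{lemma}\label{special}
There are parameters $\lambda_*$, without forces between grains, and points $x_1,x_2$ such that $\Te(x_1,e)>0.9\,T_a$ and $\Te(x_2,e)<0.6\,T_a$ for all $e$.
\end{lemma}

\begin{proof}
Set $g_0$, $A$, the tangential dashpots and all constants between grains to zero. Give all kinds the same wall spring, and the normal wall dashpot $\gamma$. All coordinates of all grains are then independent.

Measure time in units of $m/\gamma$ and velocity in units of $(T_a/m)^{1/2}$. In these units the half-width $R$ available to a coordinate tends to infinity with $\gamma$. Scale the wall spring so that the coordinate obeys
$$dV=-(U'(X)+\Gamma(X)V)\,dt+\sqrt2\,dW,\qquad \Gamma=1+1_{|x|>R},\quad U=\kappa y^2/2 .$$
Here $y=(|x|-R)_+/R$, and $\kappa>0$ is fixed for each of the two coordinates. Call $|x|\le R$ the inside and its complement the outside.

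We first show that both regions keep a positive probability as $R\to\infty$. The steady current vanishes in one dimension. So stationarity of $\xi(X)V$ gives $\E[\xi'V^2]=\E[\xi U']$. Suitable choices of $\xi$ give
$$\E[V^2;{\rm in}]=\kappa\E y,\qquad\E[V^2;{\rm out}]=\kappa\E y^2,\qquad3\E[V^2y^2]=\kappa\E y^4,$$
and $\E[V^2;X\in I]\le\kappa|I|\,\E y/R$ for any interval $I$. Stationarity of the energy and of $V^4$ gives
$$\E[\Gamma V^2]=1,\qquad\E V^4\le3+(\kappa/R)\,\E[|V|^3y].$$
By H\"older's inequality, $\E V^4$ and $\E y^4$ stay bounded. Since $\kappa(\E y+2\E y^2)=1$, both $\E y$ and $\E y^2$ are bounded below. By the Cauchy--Schwarz inequality, so are $\Pb({\rm in})$ and $\Pb({\rm out})$.

Stationarity of $\psi(V)$ gives $|\E\psi''(V)|\le C\sup|\psi'|$, so $V$ has a uniformly bounded density. Together with the bound on $\E[V^2;X\in I]$, this shows that $\Pb(X\in I)\to0$ for intervals of fixed length. Hence $\Pb(\Gamma(X(s))\ne\Gamma(X(0)))\to0$ for each fixed $s$.

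On a fixed interval $[0,s]$, compare the motion with the Ornstein--Uhlenbeck motion that has friction $\Gamma(X(0))$ and no spring. The relative entropy is
$$\tfrac14\,\E\int_0^s\big|U'(X)+[\Gamma(X)-\Gamma(X(0))]V\big|^2dt ,$$
which tends to zero. In the comparison motion, $(X(s),V(s))$ is Gaussian given the initial data. As $s\to\infty$ its correlation coefficient tends to zero, and the law of $V(s)$ tends to the Maxwellian ${\cal M}_{1/\Gamma(X(0))}$, uniformly for bounded $V(0)$. Letting $R\to\infty$ and then $s\to\infty$ shows that
$$\iint|p(x,v)-n(x){\cal M}_{1/\Gamma(x)}(v)|\,dx\,dv\to0\qquad(R\to\infty),$$
where $p$ and $n$ now refer to this coordinate.

By Markov's inequality, each region contains a set of positive measure on which the conditional velocity law approaches its Maxwellian in $L^1$ and has bounded moments of $v^2$ and $|v|^{-3/4}$. Choose both coordinates of $x_1$ in such sets inside, and both coordinates of $x_2$ in such sets outside. In the plane $|v|^{-3/2}\le|v_1v_2|^{-3/4}$, so the functions in (\ref{Teff}) are uniformly integrable. By Corollary \ref{cor}(a), $\Te/T_a$ tends to $1$ at $x_1$ and to $1/2$ at $x_2$, uniformly in $e$.
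\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $E(x)$ be the fixed direction, or the flow vector of the cell rotated by a right angle and not normalized. Put $D_E=D(v\cdot E,v\cdot E)$ and $\mu_E=\mu(v\cdot E,E)$. These are analytic in $(\lambda,\ell,x)$ by Lemma \ref{ana}, and $T=D_E/\mu_E$. If $E$ vanishes identically, there is nothing to prove. Otherwise $E\ne0$ on a dense open set.

(a) Consider
$$\Phi(\lambda,\ell,x,y)=D_E(x)\mu_E(y)-D_E(y)\mu_E(x).$$
By Theorem \ref{main}, the inequalities of Lemma \ref{special} hold for $T$ at some small $\ell_*$, with positive mobilities in all directions. By continuity they persist near $(\lambda_*,\ell_*,x_1,x_2)$. In that neighborhood $\Phi\ne0$ whenever $E(x),E(y)\ne0$. So for some fixed $x,y$, $\Phi$ is a nonzero analytic function of $(\lambda,\ell)$, and its zero set is closed and null.

Suppose that $T=\theta$ on a set of positive area. Then $D_E-\theta\mu_E$ vanishes in the whole plane by analyticity. Hence $(\lambda,\ell)$ lies in the zero set of $\Phi$.

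(b) At $\lambda_*$, remove the wall dashpot of the second kind $S'$. That kind is then in a Gibbs state, so its temperature at $x_2$ is $T_a$, while that of $S$ is below $0.6\,T_a$. As in (a), the function $D_E^S\mu_E^{S'}-D_E^{S'}\mu_E^S$ is not identically zero. Outside a closed null set of $(\lambda,\ell)$ it is a nonzero analytic function of $x$, whose zeros have zero area.
\end{proof}

\section{Discussion}
\label{s7}

The results have three limitations. First, the constants in Theorem \ref{main} depend on $N$ and on the noise, and the exponent $1/20$ is not optimized. Physically, the limit requires that a grain cross the cell before its velocity changes much. We have not shown that a cell of one diameter, as used in \cite{KT}, is in this regime. For the same reason there is no conflict with the role of correlations in \cite{PBV}, or with the large-scale temperature of slow dense flows \cite{MK}.

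Second, Theorems \ref{nogo} and \ref{generic} exclude exact equalities and give no lower bound on the deviations. Their statements about finite cells use the Gaussian window. The exceptional parameter set is not identified, so Theorem \ref{generic} does not decide any one simulation. Approximate uniformity remains possible, and Corollary \ref{cor} says what it would require for small cells. With isotropic log-concave velocities, a uniform $\Te$ confines $T_g$ to within a factor $(d+2)/d$. Near the center of a roll, it forces $\Te$ to be isotropic.

Third, we have analyzed the actual diffusion constant and mobility, and not the counting estimator of \cite{KT} or its angular correction. Grain rotation and strictly noiseless dynamics are not covered. We also do not prove that convection or segregation occurs. The theorems hold whether or not they do.

\section{Summary and Conclusion}
\label{s8}

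The local Einstein temperature of a vibrated bed can be derived from the equations of motion. For small cells it is given by (\ref{Teff}), at any density, in any dimension $d\ge2$, for unequal grains and at finite force. It is a kinetic quantity, and for isotropic log-concave velocities it lies within the fraction $1/(d+1)$ of the granular temperature. The thermal equilibrium proposed in \cite{KT} does not hold as an exact property of this model. For generic cells the fluctuation--dissipation relation fails at every given temperature above the ambient one. For generic parameters the Einstein temperature is neither uniform nor common to different kinds of grains.

\end{document}
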